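# Collisionless modes of trapped Bose gases: Thermal frequency shifts and the role of the surface

Claude

*Autonomous unpublished manuscript*

*We calculate the frequency shift of the collective modes of a harmonically trapped Bose gas in the thermodynamic limit, to second order in the coupling constant. The result applies to every low-energy mode and trap anisotropy, involves no gradient expansion of the response of the thermal cloud, and vanishes for the dipole modes. At temperatures well below the chemical potential the thermal shift comes from a layer of quasiparticles at the surface of the condensate. It follows a $T^{7/2}$ law, whose coefficient we obtain explicitly for every mode, and it is upward for all divergence-free modes other than the dipoles. This law replaces the $T^{3/2}\ln T$ behavior implied by the existing thermodynamic-limit formula. For the monopole and quadrupole modes of a spherical trap we also obtain the $T^4$ term.*

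## I. INTRODUCTION

Collective frequencies are among the best measured properties of trapped Bose gases. At zero temperature and large atom number they depend only on the trap [1], and their correction due to quantum fluctuations is known in closed form [2]. At finite temperature the modes are both damped and shifted [3]. Our subject is the shift in the collisionless regime, where a thermal excitation completes many orbits between collisions.

Several approaches to this regime are available. Fedichev, Shlyapnikov and Walraven expressed the damping through a correlation function along classical quasiparticle orbits [4]. Fedichev and Shlyapnikov calculated the shifts of modes lying far above the trap frequency, and stressed the importance of the condensate boundary [5]. Shifts of the lowest modes have been computed numerically, for given traps and atom numbers, with the dielectric formalism [6], kinetic simulations [7], the random-phase approximation [8] and a complete second-order theory [9]. It is also known that the Kohn theorem holds when the thermal cloud is treated dynamically [9–11].

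The analytic result for the lowest modes in the thermodynamic limit is that of Giorgini [12]. It rests on a gradient expansion of the resonant response. It is restricted to modes whose density fluctuation has constant Laplacian, and it excludes the dipole modes. We are not aware of a later formula of this kind, or of a derivation of the low-temperature law for the shift.

Here we remove these restrictions, at the same order in the interaction and in the same limit. The shift, Eq. (12), is the sum of a static term fixed by the equation of state and an autocorrelation function of the quasiparticle stress. From it we derive the low-temperature law, Eqs. (27) and (28). This law disagrees with the formula of Ref. [12] even for the modes treated there.

Two earlier ideas enter the calculation. One is that a moving medium acts on its excitations only through its strain, as used for sound in metals and for scaling motions of condensates [13]. The other is that the thermal energy of a trapped condensate varies as $T^{7/2}$ because of excitations near the boundary [14].

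Section II derives the general formula, and Sec. III checks it against known results for the uniform gas. Section IV treats trapped gases at low and high temperature. We set $\hbar=m=k_B=1$, so that $g=4\pi a$.

## II. TIME-DEPENDENT SCHEME

### A. Equations of motion

We write the Bose field as $e^{i\theta}\psi'$, where $\theta$ is the phase of the condensate. The phase and the trap potential $V=\sum_i\omega_i^2r_i^2/2$ then enter the Lagrangian of $\psi'$ only through a velocity and a local chemical potential,

$$
{\bf v}=\nabla\theta,\qquad X=\mu-V-\partial_t\theta-v^2/2 . \tag{1}
$$

In the thermodynamic limit $\omega_i/\mu$ and $\omega_i/T$ tend to zero, so these fields are slowly varying. To lowest order the condensate density is $X_+/g$, where $X_+=\max(X,0)$. The fluctuations about it are quasiparticles with Hamiltonian

$$
h=\epsilon+{\bf p}\cdot{\bf v},\qquad
\epsilon(K,X)=\begin{cases}\sqrt{K^2+2KX}&X>0,\\ K-X&X<0,\end{cases}\qquad K=\frac{p^2}{2}. \tag{2}
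$$

Subscripts $K$ and $X$ will denote partial derivatives. Outside the condensate, $h$ describes a free atom in the gauge $\theta$. We may therefore continue $\theta$ to that region as we wish.

The second-order (Beliaev) approximation adds the energy of these fluctuations to the Gross-Pitaevskii functional. The accompanying change of the condensate amplitude does not contribute, because that functional is stationary. The zero-point energy gives the Lee-Huang-Yang pressure $P_Q=-8X_+^{5/2}/15\pi^2$.

A slow motion creates no quasiparticles, so their distribution $f$ and the atom density $n$ obey

$$
\partial_tf+\nabla_{\bf p}h\cdot\nabla f-\nabla h\cdot\nabla_{\bf p}f=0,\qquad \partial_tn+\nabla\cdot{\bf j}=0 . \tag{3}
$$

Differentiating the Lagrangian with respect to $X$ and ${\bf v}$ gives

$$
n=\frac{X_+}{g}+P_Q'-\int_{\bf p}\epsilon_Xf,\qquad {\bf j}=n{\bf v}+\int_{\bf p}{\bf p}f, \tag{4}
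$$

where $\int_{\bf p}=\int d{\bf p}/(2\pi)^3$. These are the collisionless Landau-Khalatnikov equations with the Bogoliubov spectrum. Microscopic derivations of the kinetic equation can be found in Refs. [11,15].

At equilibrium $f=f_0(\epsilon)$ is the Bose function and $n=P'(X)$, with

$$
P=\frac{X_+^2}{2g}+P_1,\qquad P_1=P_Q+P_T,\qquad P_T=-T\int_{\bf p}\ln\left(1-e^{-\epsilon/T}\right). \tag{5}
$$

Since $P_T'$ jumps at $X=0$, $P_T''$ is understood as a distribution. The small parameter is $(n_0a^3)^{1/2}\max(1,T/\mu)$, where $n_0=\mu/g$ is the central condensate density. As in Ref. [12], the uniform Hartree field of the thermal cloud can be absorbed in $\mu$.

### B. Perturbation scheme

From now on $X=\mu-V$. We take $\theta=-i\omega\chi({\bf r})e^{-i\omega t}$, so that the displacement is $\nabla\chi$, with $\delta X=\omega^2\chi$ and ${\bf v}=-i\omega\nabla\chi$. To lowest order, Eq. (3) gives the hydrodynamic equation [1]

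$$
\omega^2\chi+\nabla X\cdot\nabla\chi+X\nabla^2\chi=0 . \tag{6}
$$

The operator $\nabla\cdot X\nabla$ is symmetric on the condensate and does not raise the degree of a polynomial. The modes can therefore be chosen as real polynomials, orthogonal to all polynomials of lower degree. We continue them as polynomials, so that Eq. (6) holds in all space.

We assume that the mode is nondegenerate within its symmetry class; otherwise the quadratic form found below must be diagonalized. The strain, dilation and inertia of the mode are

$$
e_{ij}=\partial_i\partial_j\chi,\qquad D=\nabla^2\chi,\qquad M=\int d{\bf r}\,\frac{X_+}{g}(\nabla\chi)^2=\frac{\omega^2}{g}\int_{X>0}d{\bf r}\,\chi^2 . \tag{7}
$$

Let ${\cal L}=\epsilon_K\,{\bf p}\cdot\nabla-\epsilon_X\nabla X\cdot\nabla_{\bf p}$ be the time derivative along an unperturbed orbit. The linearized kinetic equation is

$$
({\cal L}-i\omega)\delta f=f_0'\,{\cal L}h_1,\qquad h_1=\omega^2\epsilon_X\chi-i\omega\,{\bf p}\cdot\nabla\chi . \tag{8}
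$$

Using Eq. (6) one finds the identity

$$
{\cal L}({\bf p}\cdot\nabla\chi)=\sigma+\omega^2\epsilon_X\chi,\qquad
\sigma=\epsilon_K\,p_ie_{ij}p_j+X\epsilon_XD . \tag{9}
$$

The quantity $\sigma$ is the stress carried by one quasiparticle, contracted with the strain. Substitution shows that Eq. (8) is solved by

$$
\delta f=f_0'\epsilon_X\delta X+\delta f_d,\qquad \delta f_d=-i\omega f_0'\,({\cal L}-i\omega)^{-1}\sigma , \tag{10}
$$

with $\omega\to\omega+i0$ in the inverse. The first term describes isothermal equilibrium in the moving superfluid. Hence

$$
\delta n=P''\delta X-\int_{\bf p}\epsilon_X\delta f_d,\qquad \delta{\bf j}=P'{\bf v}+\int_{\bf p}{\bf p}\,\delta f_d .
$$

We multiply the continuity equation by $i\omega\chi$ and integrate over space. With $d\Gamma=d{\bf r}\,d{\bf p}/(2\pi)^3$ this gives

$$
\omega^2\int d{\bf r}\left[\omega^2P''\chi^2-P'(\nabla\chi)^2\right]=\int d\Gamma\,h_1^*\,\delta f_d . \tag{11}
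$$

The correction to $\chi$ drops out at this order, because the lowest-order operator is symmetric. Three contributions remain.

First, the term $X_+^2/2g$ of the pressure gives $2\omega M(\delta\omega-i\gamma)$, where $\delta\omega$ is the shift and $\gamma$ the damping rate.

Second, an integration by parts and Eq. (6) reduce the $P_1$ terms to $\omega^2\int(P_1'-XP_1'')\chi D$.

Third, on the right-hand side we use $h_1^*=({\cal L}+i\omega)({\bf p}\cdot\nabla\chi)-\sigma$. Since ${\cal L}$ is antisymmetric, the first part contributes a multiple of $\int d\Gamma f_0'\,\sigma\,{\bf p}\cdot\nabla\chi$. This vanishes because the integrand is odd in ${\bf p}$.

With the notation $\langle A\rangle=\int d\Gamma(-f_0')A$, we obtain

$$
\boxed{\;\frac{\delta\omega-i\gamma}{\omega}=\frac{{\cal S}+{\cal R}}{2\omega^2M}\;} \tag{12}
$$

where

$$
{\cal S}=-\omega^2\int d{\bf r}\,(P_1'-XP_1'')\,\chi D , \tag{13}
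$$

$$
{\cal R}=-i\omega\langle\sigma({\cal L}-i\omega)^{-1}\sigma\rangle=\int d\rho(\Omega)\,\frac{\omega^2}{(\omega+i0)^2-\Omega^2}. \tag{14}
$$

Here $d\rho\ge0$ is the power spectrum of $\langle\sigma(t)\sigma(0)\rangle$, which is even in $t$ by time reversal. The integrals include the region outside the condensate. No assumption has been made on the mode or on the regularity of the orbits. In trapped gases we shall consider only the real part of Eq. (12).

## III. SPATIALLY HOMOGENEOUS SYSTEM

For $X=\mu=c^2$ and $\chi=\cos({\bf q}\cdot{\bf r})$, Eq. (12) becomes

$$
\frac{\delta\omega-i\gamma}{cq}=\frac{g}{2X}(P_1'-XP_1'')+\frac{g}{2X^2}\int_{\bf p}(-f_0')\,\frac{c\,(pu\cos^2\vartheta+X\epsilon_X)^2}{c-u\cos\vartheta+i0}, \tag{15}
$$

where $u=\partial\epsilon/\partial p$ and $\vartheta$ is the angle between ${\bf p}$ and ${\bf q}$. Three known results follow.

At $T=0$ the right-hand side is $8(na^3)^{1/2}/3\sqrt\pi$. Together with $\mu=gn[1+32(na^3)^{1/2}/3\sqrt\pi]$, this gives Beliaev's sound velocity $\sqrt{gn}\,[1+8(na^3/\pi)^{1/2}]$ [16].

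The imaginary part gives $\gamma/cq=(\pi gc/4)\int_{\bf p}(-f_0')(p/u+\epsilon_X)^2/u$. This is the Landau damping of Ref. [12].

For $T\ll\mu$ the angular integral is dominated by $\cos\vartheta\simeq1$, where it equals $(9/8)\epsilon^2\ln(\mu^2/T^2)$. Since $\int_{\bf p}(-f_0')\epsilon^2=2\pi^2T^4/15c^3$, the thermal shift is $\delta c/c=(3\pi^2T^4/40nc^5)\ln(\mu^2/T^2)$. This is the result of Andreev and Khalatnikov [17].

## IV. SPATIALLY INHOMOGENEOUS SYSTEM

### A. Dipole modes and quantum fluctuations

For a dipole mode $\chi$ is linear, so that $D=\sigma=0$. Equation (12) gives neither shift nor damping at any temperature, as the Kohn theorem requires.

At $T=0$ only $P_Q$ contributes, and we recover the result of Ref. [2],

$$
\frac{\delta\omega}{\omega}=-\frac{g}{3\pi^2\omega^2}\,\frac{\int d{\bf r}\,X_+^{3/2}\chi D}{\int_{X>0}d{\bf r}\,\chi^2}. \tag{16}
$$

We denote the remaining, thermal, part of the shift by $\delta\omega_T$.

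### B. Frequency shift at low temperature

#### 1. Quasiparticles in the surface layer

For $T\ll\mu$ most of the thermal energy lies in the layer $|X|\sim T$. There we can write $X=Fz$, where $z$ is the depth and $F=|\nabla V|$ at the surface.

In this planar problem the energy $E$ and the tangential momentum ${\bf k}$ are conserved. We put $k=\sqrt{2E}\cos\alpha$, with $0<\alpha<\pi/2$. The normal momentum $p_n$ oscillates between $\pm k\tan\alpha$. Its rate of change has magnitude $FK/E$ inside the condensate and $F$ outside. The period is therefore

$$
t_n=\frac1F\int dp_n\left(1+\frac EK\right)=\frac{4E}{Fk}(\alpha+\sin\alpha\cos\alpha). \tag{17}
$$

The phase-space element is $dS\,d^2k\,dE\,dt/(2\pi)^3$. Integrating over one period and over the direction of ${\bf k}$ gives

$$
d\Gamma=\frac{4\sqrt2}{3\pi^2}\,\frac{dS}{F}\,E^{3/2}dE\;\times\;\frac34\sin\alpha\,(\alpha+\sin\alpha\cos\alpha)\,d\alpha . \tag{18}
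$$

The last factor is a normalized distribution of $\alpha$. With $\omega_{ho}^3=\omega_x\omega_y\omega_z$ one has $\oint dS/F=4\pi\sqrt{2\mu}/\omega_{ho}^3$. The leading thermal energy is then, in agreement with Ref. [14],

$$
E_T=\frac{20\,\zeta(7/2)}{\sqrt\pi}\,\frac{\mu^{1/2}T^{7/2}}{\omega_{ho}^3}. \tag{19}
$$

We next average the stress over one period, denoting this average by a bar. Inside the condensate $\epsilon_K=(E^2+K^2)/2KE$, and outside $\epsilon_K=1$. Hence

$$
\beta\equiv\frac{k^2\,\overline{\epsilon_K}}{E}=\frac{k^2}{EFt_n}\int dp_n\left(\frac32+\frac{E^2}{2K^2}\right)=\frac12+\frac{3\sin\alpha\cos^3\alpha}{\alpha+\sin\alpha\cos\alpha}. \tag{20}
$$

The identity $\oint p_n\,dz=-\oint z\,dp_n$ gives $\overline{p_n^2\epsilon_K}=\overline{X\epsilon_X}$. By Euler's relation $K\epsilon_K+X\epsilon_X=E$, both are equal to $(2-\beta)E/3$. The term of $\sigma$ linear in $p_n$ averages to zero, because $\epsilon_Kp_n=\dot z$.

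Let $e_{nn}$ be the normal component of the strain and $\tilde e$ the traceless part of its tangential block. Then

$$
\frac{\bar\sigma}{E}=\frac45D+\left(\beta-\frac45\right)\frac{D-5e_{nn}}{6}+\beta\,\hat k_i\tilde e_{ij}\hat k_j . \tag{21}
$$

In the distribution (18), the mean of $\beta$ is $\frac12+\frac94\int_0^{\pi/2}\sin^2\alpha\cos^3\alpha\,d\alpha=\frac45$. Its variance is

$$
\kappa=\frac{27}{4}\int_0^{\pi/2}\frac{\sin^3\alpha\cos^6\alpha}{\alpha+\sin\alpha\cos\alpha}\,d\alpha-\frac{9}{100}\simeq0.1292 . \tag{22}
$$

The integrand is smooth, and the trapezoidal rule with step $\pi/12$ suffices for this accuracy.

#### 2. Static contribution

Put $Z=2P_T-XP_T'$, so that $Z'=P_T'-XP_T''$. We eliminate $\omega^2\chi$ from Eq. (13) by means of Eq. (6) and integrate by parts. The thermal part becomes

$$
{\cal S}_T=-\int d{\bf r}\left[(Z-XZ')D^2+Z\,\nabla\chi\cdot\nabla D\right]. \tag{23}
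$$

The pressure has the form $T^{5/2}\phi(X/T)$. It decays exponentially outside the condensate, and as $\pi^2T^4/90X^{3/2}$ inside. It is thus integrable in $X$, and Eq. (23) concentrates on the surface as $T\to0$.

Integration by parts gives $\int Z\,dX=3\int P_T\,dX$ and $\int(Z-XZ')\,dX=6\int P_T\,dX$. Equation (18) gives $\int P_T\,d{\bf r}\simeq2E_T/5$. Therefore

$$
{\cal S}_T\simeq-\frac65E_T\left\langle2D^2+\nabla\chi\cdot\nabla D\right\rangle_S , \tag{24}
$$

where $\langle\cdots\rangle_S$ is the normalized surface average with weight $dS/F$.

#### 3. Dynamic contribution

To treat all traps together, we give the quasiparticle transitions a small fixed width $1/\tau$. That is, we consider

$$
{\cal R}=-i\tilde\omega\int_0^\infty dt\,e^{i\tilde\omega t}\langle\sigma(t)\sigma(0)\rangle,\qquad\tilde\omega=\omega+i/\tau . \tag{25}
$$

The result will be independent of $\tau$. For the monopole and quadrupole modes of a spherical trap it is obtained directly at $\tau=\infty$ in Sec. IV C.

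Locally $|\sigma|$ is bounded by a constant times $\epsilon$, and the weight $-f_0'\epsilon^2$ is integrable across the layer. Consider the orbits with $E/T$ in a compact subset of $(0,\infty)$ and $\alpha$ in a compact subset of $(0,\pi/2)$. As $T\to0$ they carry all but an arbitrarily small fraction of $\langle\sigma^2\rangle$. The resolvent has norm at most $\tau$, so by the Schwarz inequality the other orbits change ${\cal R}/E_T$ by an arbitrarily small amount.

On the retained orbits the momentum and velocity are of order $T^{1/2}$. The force is normal to the level surfaces of $X$, so ${\bf k}$ changes only because the normal turns. During a time $t$, the position on the surface and ${\bf k}$ thus undergo relative changes of order $\omega_{ho}t\,(T/\mu)^{1/2}$, while $E$ is conserved. Meanwhile the period (17) is of order $\omega_{ho}^{-1}(T/\mu)^{1/2}$.

As $T\to0$, a quasiparticle therefore repeats the same planar orbit arbitrarily often within the time $\tau$. It follows that $-i\tilde\omega\int_0^\infty dt\,e^{i\tilde\omega t}\sigma(t)$ can be replaced by $\bar\sigma$, and ${\cal R}\simeq\langle\sigma\bar\sigma\rangle=\langle\bar\sigma^2\rangle$.

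From Eq. (18), $\langle E^2\rangle\simeq7E_T/2$. The average of $(\hat k_i\tilde e_{ij}\hat k_j)^2$ over directions is ${\rm tr}\,\tilde e^2/4$, and the cross terms in the square of Eq. (21) vanish. Hence

$$
{\cal R}\simeq\frac72E_T\left\langle\frac{16}{25}D^2+\frac{\kappa}{36}(D-5e_{nn})^2+\frac14\left(\frac{16}{25}+\kappa\right){\rm tr}\,\tilde e^2\right\rangle_S . \tag{26}
$$

#### 4. Results

Adding Eqs. (24) and (26), we find for any mode of any harmonic trap

$$
\boxed{\;\frac{\delta\omega_T}{\omega}=\frac{E_T\,\langle\Xi\rangle_S}{\omega^2M}+o(T^{7/2})\;} \tag{27}
$$

with

$$
\Xi=-\frac{2}{25}D^2-\frac35\nabla\chi\cdot\nabla D+c_1(D-5e_{nn})^2+c_2\,{\rm tr}\,\tilde e^2 . \tag{28}
$$

The constants are $c_1=7\kappa/144\simeq0.00628$ and $c_2=7/25+7\kappa/16\simeq0.3365$. The thermal layer behaves as an elastic film. It resists shear because its quasiparticles neither collide nor move appreciably along the surface during one period of the mode.

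For divergence-free modes, which include the surface and scissors modes, $D=0$ and $\Xi\ge0$. If $\Xi$ vanishes on the whole surface, so does the tangential strain. A closed surface of positive curvature is infinitesimally rigid [18], so $\nabla\chi$ is then a rigid motion on the surface. Being harmonic and irrotational, it must be a translation everywhere. *The coefficient of $T^{7/2}$ is thus strictly positive for every divergence-free mode except the dipoles.*

It is convenient to define a pure number $C$ by

$$
\frac{\delta\omega_T}{\omega}\simeq C\,\frac{E_T}{N\mu},\qquad \frac{E_T}{N\mu}=75\sqrt2\,\zeta(7/2)\,(n_0a^3)^{1/2}\left(\frac T\mu\right)^{7/2}. \tag{29}
$$

**Spherical traps.** Take $\omega_{ho}$ and the condensate radius as units. The modes have $\omega^2=2n_r^2+2n_rl+3n_r+l$ [1], and we put $\Lambda=l(l+1)$. At the surface, Eq. (6), its radial derivative and its Laplacian give

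$$
\partial_r\chi=\omega^2\chi,\qquad D=d\,\chi,\qquad e_{nn}=(d-2\omega^2+\Lambda)\chi,\qquad \partial_rD=\tfrac13(\omega^2-5)D,
$$

where $d=(\omega^4+\omega^2-\Lambda)/2$. In addition, $\langle{\rm tr}\,\tilde e^2\rangle_S=\frac12\Lambda(\Lambda-2)\langle\chi^2\rangle_S$.

The radial functions are $r^lP_{n_r}^{(0,l+1/2)}(2r^2-1)$. They equal one at the surface and have squared norm $1/(4n_r+2l+3)$. For the whole spectrum we then obtain

$$
C=\frac{4n_r+2l+3}{30\,\omega^4}\left[-\frac{2d^2}{25}-\frac d5(\omega^4-5\omega^2+3\Lambda)+c_1(2\omega^4-8\omega^2+3\Lambda)^2+\frac{c_2}{2}\Lambda(\Lambda-2)\right]. \tag{30}
$$

This vanishes for the dipole. For the monopole and the quadrupole it gives

$$
C_M=-\frac{21}{125}+\frac{49\kappa}{1080}\simeq-0.162,\qquad C_Q=\frac{49}{250}+\frac{637\kappa}{1080}\simeq0.272 . \tag{31}
$$

**Anisotropic traps.** For modes of uniform strain, $M=(2N\mu/7)\sum_{ij}e_{ij}^2/\omega_j^2$, so that

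$$
C=\frac{7\,\langle\Xi\rangle_S}{2\omega^2\sum_{ij}e_{ij}^2/\omega_j^2}. \tag{32}
$$

In an axially symmetric trap with $\lambda=\omega_z/\omega_\perp$, the unit normal has $n_z^2=1-n_\perp^2=\lambda^2x^2/[1+(\lambda^2-1)x^2]$. The surface average is a uniform average over $0<x<1$.

The $m=2$ mode has $e={\rm diag}(1,-1,0)$ and $\omega^2=2\omega_\perp^2$. The $m=0$ modes have $e={\rm diag}(e_\perp,e_\perp,e_z)$, with $(\omega^2-2\omega_i^2)e_i=\omega_i^2D$. Equation (28) gives

$$
\langle\Xi\rangle_S^{m=2}=\left\langle\tfrac{25}{2}c_1n_\perp^4+c_2\left(2-2n_\perp^2+\tfrac14n_\perp^4\right)\right\rangle_S ,
$$

$$
\langle\Xi\rangle_S^{m=0}=\left\langle-\tfrac{2}{25}D^2+c_1(D-5e_\perp n_\perp^2-5e_zn_z^2)^2+\tfrac12c_2(e_z-e_\perp)^2n_\perp^4\right\rangle_S .
$$

The limiting values of $C$, with $T\to0$ taken first, are:

| Mode | Cigar, $\lambda\to0$ | Sphere | Disk, $\lambda\to\infty$ |
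|---|---|---|---|
| $m=2$ | $0.142$ | $0.272$ | $0.589$ |
| $m=0$ low | $0.367$ | $0.272$ | $-0.003$ |
| $m=0$ high | $-0.042$ | $-0.162$ | $0.024$ |

**Comparison with Ref. [12].** For a normalized mode, the formula of that paper contains the term $\int d{\bf r}\,(a^3X/g)^{1/2}\chi^2G_1(T/X)$. For small argument, $G_1(x)\simeq\sqrt8\,\zeta(3/2)x^{3/2}$. At low temperature this term is proportional to $T^{3/2}\int d{\bf r}\,\chi^2/X$, cut off at $X\sim T$, and it dominates the thermal shift.

That formula therefore predicts a shift proportional to $T^{3/2}\ln(\mu/T)$. The coefficient depends on the value of $\chi$ at the surface and would not vanish for a rigid translation. Equations (23) and (25) contain only the strain and its gradient, and show that no such term exists.

### C. Spherical trap: the $T^4$ term

We now work at real frequency, with $\omega_{ho}=1$, and consider the monopole ($e=1$, $\omega^2=5$) and the quadrupole ($e={\rm diag}(1,-1,0)$, $\omega^2=2$). The classical motion is integrable [19]. Energies comparable to $\mu$ have exponentially small weight, so we take $b=\mu/E>1$.

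Let $L$ be the angular momentum and $w=L/2E$, which ranges from $0$ to $\sqrt b$. Inside the condensate $\dot{\bf p}=(K/E){\bf r}$, so the direction of ${\bf p}$ rotates at the constant rate $w$. With $y=E/K$, the relation $X=\mu-r^2/2$ becomes

$$
\dot y^2+\nu^2y^2-4by=2,\qquad\nu^2=2+4w^2 . \tag{33}
$$

Thus $y$ oscillates harmonically until it reaches the surface at $y=1$. Outside, the motion is that of a free atom in the trap. The radial period is $t_r=2(t_1+t_2)$, where

$$
\tan\nu t_1=\frac{2\nu\sqrt{b-w^2}}{\nu^2-2b},\qquad\tan2t_2=\frac{2\sqrt{b-w^2}}{b-1}, \tag{34}
$$

and both angles lie in $(0,\pi)$. The phase-space element is $(4E^2/\pi)\,dE\,w\,dw\,dt$, so that

$$
{\cal R}=\frac4\pi\int dE\,(-f_0')E^4\int_0^{\sqrt b}dw\,I(w,b),\qquad I=w\,t_r\,Q . \tag{35}
$$

Here $Q$ is the sum, over the harmonics of $\sigma/E$, of their squared amplitudes times $\omega^2/(\omega^2-\Omega^2)$. It is averaged over the orientation of the orbit. There are two regions of $w$.

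For $w\gg1$, Eq. (33) confines the orbit to $|X|/\mu=O(w^{-2})$. Up to corrections of this order it is the planar orbit with $\cos\alpha=w/\sqrt b$. The radial frequency is at least of order $w$, and the precession frequency is of order $1/w$. The factor $\omega^2/(\omega^2-\Omega^2)$ is therefore $O(w^{-2})$ for the radial harmonics and $1+O(w^{-2})$ for the others. Hence $I=I_s(w/\sqrt b)+O(w^{-2})$ uniformly in $b$, where $I_s$ is the surface-layer value.

For fixed $w$ and $b\to\infty$, one has $t_r\to2\pi/\nu$. Except during a time $O(b^{-1/2})$ in each period, $y$ is large and $\sigma/E\to\hat p_ie_{ij}\hat p_j+D/2$. At the surface $\hat{\bf p}$ is reversed, which leaves this expression unchanged. Only the frequencies $0$ and $\pm2w$ survive. Thus $I\to I_\infty=(2\pi w/\nu)Q_\infty$, with

$$
Q_\infty^M=\frac{25}{4},\qquad Q_\infty^Q=\frac1{15}\left(1+\frac{3}{1-2w^2}\right). \tag{36}
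$$

For the quadrupole we have used the fact that the mean square of $\hat p_ie_{ij}\hat p_j$ is $4/15$. One quarter of it belongs to the part that is constant in time.

Each remaining harmonic has squared amplitude $O(1/b)$. These harmonics resonate at a simple pole for the monopole, and at the endpoint $w=0$ for the quadrupole. There Eq. (34) gives $t_r\simeq\sqrt2\pi-\frac43b^{-3/2}$, so the endpoint produces at most a factor $\ln b$. Their contribution to the principal value therefore vanishes as $b\to\infty$.

Applying dominated convergence to $I-I_s$ at large $w$, we find

$$
{\rm Re}\int_0^{\sqrt b}I\,dw=\sqrt b\int_0^1I_s(x)\,dx+{\rm P}\!\!\int_0^\infty\left[I_\infty(w)-I_\infty(\infty)\right]dw+o(1). \tag{37}
$$

The first term reproduces Eq. (26). For the second we use $w\,dw=\nu\,d\nu/4$ to obtain

$$
\int_0^\infty\left(\frac{2\pi w}{\nu}-\pi\right)dw=-\frac{\pi}{\sqrt2},\qquad
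{\rm P}\!\!\int_0^\infty\frac{2\pi w\,dw}{\nu(1-2w^2)}=-\frac\pi2\ln(1+\sqrt2).
$$

Since $\int dE(-f_0')E^4=4\pi^4T^4/15$, the $T^4$ terms of ${\rm Re}\,{\cal R}$ are

$$
{\cal R}_4^M=-\frac{10\sqrt2}{3}\pi^4T^4,\qquad{\cal R}_4^Q=-\frac{8\pi^4}{225}\left[\sqrt2+3\ln(1+\sqrt2)\right]T^4 . \tag{38}
$$

The static term vanishes for the quadrupole. For the monopole we use Eq. (23), with $D=3$ and $d{\bf r}=4\pi\sqrt{2(\mu-X)}\,dX$. For $X\gg T$ one has $Z-XZ'\simeq\frac{35}{4}\pi^2T^4/90X^{3/2}$. Subtracting the surface-layer term leaves the integral

$$
\int_0^\mu\frac{\sqrt{\mu-X}-\sqrt\mu}{X^{3/2}}\,dX-\sqrt\mu\int_\mu^\infty\frac{dX}{X^{3/2}}=-\pi ,
$$

and hence ${\cal S}_4^M=(7\sqrt2/2)\pi^4T^4$.

The denominator $2\omega^2M$ is $60N\mu/7$ for the monopole and $16N\mu/7$ for the quadrupole. Also $1/N\mu=15\sqrt{\pi/8}\,(n_0a^3)^{1/2}/\mu^4$. Including the quantum term (16), we arrive at

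$$
\frac{\delta\omega_M}{\omega_M}=(n_0a^3)^{1/2}\left[\frac{63\sqrt\pi}{128}-19.4\left(\frac T\mu\right)^{7/2}+\frac{7\pi^{9/2}}{48}\left(\frac T\mu\right)^4+o(T^4)\right], \tag{39}
$$

$$
\frac{\delta\omega_Q}{\omega_Q}=(n_0a^3)^{1/2}\left[32.5\left(\frac T\mu\right)^{7/2}-\frac{7\pi^{9/2}}{60}\left(1+\frac{3\ln(1+\sqrt2)}{\sqrt2}\right)\left(\frac T\mu\right)^4+o(T^4)\right]. \tag{40}
$$

The coefficients of $(T/\mu)^4$ are $25.2$ and $-57.8$. At $T=0.1\mu$, the two thermal terms in Eq. (39) together amount to less than 1% of the quantum shift.

### D. High temperature

For $T\gg\mu$ the region outside the condensate gives large contributions to ${\cal S}$ and ${\cal R}$, which cancel. To remove them we define $Y={\bf p}\cdot\nabla\chi+i\omega\chi$. Equation (9) gives

$$
\sigma=({\cal L}-i\omega)Y-s,\qquad s=\omega^2(1+\epsilon_X)\chi+i\omega(\epsilon_K-1)\,{\bf p}\cdot\nabla\chi , \tag{41}
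$$

and $s$ vanishes outside the condensate. We insert this expression and its complex conjugate into Eq. (14), obtaining

$$
{\cal R}=\omega^2\langle\sigma\chi\rangle-i\omega\langle Y^*s\rangle-i\omega\langle s^*({\cal L}-i\omega)^{-1}s\rangle .
$$

An integration by parts in ${\bf p}$ gives $\langle\sigma\chi\rangle=\int d{\bf r}\,\chi D\,(1-X\partial_X)\int_{\bf p}f_0$. With $W=\int_{\bf p}(1+\epsilon_X)f_0$, we therefore have

$$
\begin{aligned}
{\cal S}_T+{\cal R}={}&\omega^2\int_{X>0}d{\bf r}\,(W-XW')\chi D+\omega^2\langle(\epsilon_K-1)({\bf p}\cdot\nabla\chi)^2\rangle\\
&-\omega^4\langle(1+\epsilon_X)\chi^2\rangle-i\omega\langle s^*({\cal L}-i\omega)^{-1}s\rangle .
\end{aligned} \tag{42}
$$

This form holds at all temperatures, and every integrand is supported inside the condensate.

At high temperature $W=2\zeta(3/2)(T/2\pi)^{3/2}-(\pi+2)T\sqrt X/\pi^2+o(T)$. The $T^{3/2}$ term drops out for every mode, because $D$ is a polynomial of lower degree than $\chi$ and is therefore orthogonal to it.

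In the other terms $-f_0'/T$ increases to $1/\epsilon^2$. The function $s$ is bounded and $\int_{\bf p}\epsilon^{-2}=1/(2\pi\sqrt X)$, so $s$ is square integrable with this weight. Giving the transitions in the last term a fixed width, we can pass to the limit:

$$
\begin{aligned}
\frac{{\cal S}_T+{\cal R}}{T}\to{}&\frac{\omega^2}{2\pi^2}\int_{X>0}d{\bf r}\left[\frac{4(\pi-3)}{3}\sqrt X\,(\nabla\chi)^2-(\pi+2)\left(\sqrt X\,\chi D+\frac{\omega^2\chi^2}{\sqrt X}\right)\right]\\
&-i\omega\int\frac{d\Gamma}{\epsilon^2}\,s^*({\cal L}-i\omega)^{-1}s .
\end{aligned} \tag{43}
$$

By scaling, $\delta\omega_T/\omega\simeq A\,(n_0a^3)^{1/2}\,T/\mu$, with $A$ independent of $T$, $\mu$ and $a$. This temperature dependence agrees with Ref. [12]. The coefficient, however, involves the full orbits. A gradient expansion of the last term is an expansion in $\Omega/\omega$, and this ratio is not small for the lowest modes.

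## V. CONCLUDING REMARKS

Equation (12), or equivalently Eq. (42) for its thermal part, gives the second-order shift of every low-energy mode of a harmonically trapped Bose gas in the thermodynamic limit. At low temperature the thermal shift is the surface integral (27), proportional to $T^{7/2}$. It raises the frequencies of the surface and scissors modes and lowers that of the spherical monopole. Its rapid decrease with temperature is favorable for measurements of the Lee-Huang-Yang shift.

The results have the following limitations:

- They hold within second-order perturbation theory and the semiclassical limit, as do those of Ref. [12].
- The surface layer must be thicker than the quantum boundary layer, which requires $T\gg\omega_{ho}^{2/3}\mu^{1/3}$. Collisions in it must be rare, which requires $aT^{3/2}\ll\omega$.
- Corrections to the $T^{7/2}$ law are of relative order $(T/\mu)^{1/2}$ in Eqs. (39) and (40), so the expansions apply only well below $\mu$.
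- Apart from the two modes of Sec. IV C, the limiting laws were derived with an arbitrarily small but fixed width of the quasiparticle transitions.

We have not evaluated the high-temperature coefficient $A$. That requires a numerical integration of the orbits in Eq. (43), and is the step needed for a comparison with the experiments of Ref. [3].
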